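\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PN}{\mathrm{P}_{N,\lambda}}
\newcommand{\EN}{\mathrm{E}_{N,\lambda}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\mathsf{Cov}}

\title{A Short Proof of Universal Critical Behaviour\\
for Random Walks above a Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a non-negative bridge of an aperiodic random walk on $\Z$ with
zero mean and finite variance, weighted by
$\exp\{-\lambda\sum_iV(X_i)\}$, where $V$ is convex and of polynomial
growth. Let $H$ solve $\lambda H^2V(2H)=1$. Hryniv and Velenik showed
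that, as $\lambda\to0$, the height of the path is of order $H$ and its
correlations decay exponentially on the scale $H^2$. We give a short
proof under the same assumptions. It compares the transfer operator
over $H^2$ steps with a kernel of rank one, and needs no droplet
decomposition, coupling or conditioned invariance principle. The
prefactors in the mixing estimates are improved. We also determine the
order of the exponent in the height tails for every $V$; this shows
when the critical exponent $3/2$ is attained, and corrects the range of
the original statement.
\end{abstract}

\section{Introduction}

We study a random walk that is kept above a hard wall and pushed towards
it by a weak external field. Its step distribution $p$ on $\Z$ has zero
mean and finite variance $\sigma^2$, and is aperiodic: the $n$-fold
convolution of $p$ charges $-1$, $0$ and $1$ for all large $n$. The
potential $V:\R_+\to\R_+$ is convex, continuous and increases from
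$V(0)=0$ to infinity, with
\begin{equation}\label{eq:growth}
\limsup_{x\to\infty}V(\alpha x)/V(x)<\infty
\qquad\text{for every }\alpha>0.
\end{equation}
For $\lambda>0$, a path $(X_0,\dots,X_N)$ in $\Z_+=\{0,1,\dots\}$ with
$X_0=X_N=0$ is given the probability
\begin{equation}\label{eq:model}
\PN(X)=\frac1{Z_{N,\lambda}}
\exp\Bigl\{-\lambda\sum_{i=1}^{N-1}V(X_i)\Bigr\}
\prod_{i=0}^{N-1}p(X_{i+1}-X_i).
\end{equation}
We only consider those $N$ for which the normalization $Z_{N,\lambda}$
is positive.

For $V(x)=x$ this is an effective model of critical prewetting in two
dimensions: the path bounds a film of unstable phase, and $\lambda$
measures the distance to phase coexistence. One such model was solved
exactly by Abraham and Smith \cite{AS}. Hryniv and Velenik \cite{HV}
proved that the scales of the film, as $\lambda\to0$, are the same for
all $p$ as above. Their argument decomposes the path into droplets,
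selects and lowers clusters of high blocks, and couples two independent
paths. It relies on invariance principles for conditioned walks.

Later work has extended these results in several directions, under
stronger assumptions on $p$. Ioffe, Shlosman and Velenik \cite{ISV}
found the scaling limit, building on the estimates of \cite{HV}. Mixing
for several ordered walks is proved in \cite{IVW} with the help of strong
approximation. Tail bounds for line ensembles with log-concave steps are
obtained in \cite{HKS}. Tails and covariances for time-inhomogeneous
walks in a linear potential are treated in \cite{OV2}, using
\cite{OV1}. All four of \cite{ISV,IVW,HKS,OV2} assume exponential
moments.

Our purpose is to derive all the main results of \cite{HV} from a single
estimate. Let $s(x)$ be the probability that the free walk started at $x$
avoids the negative half-line during a time of order $H^2$, and let
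$s^*$ be the same quantity for the reversed walk. Over such a time the
partition function from $x$ to $y$ is comparable to $s(x)s^*(y)/H$ when
$x,y=O(H)$, and paths that start much higher carry little weight. The
eigenvalue equation for the transfer operator carries this comparison
over to all longer times. The height estimates follow, and a pair of
linear inequalities then gives exponential mixing. The factors $s$ and
$s^*$ always cancel, so their asymptotics are never needed.

Several of the ingredients are known. The transfer operator, its
Krein--Rutman eigenfunction and the associated Markov chain were used for
this model in \cite{ISV}. The contraction in
Section~\ref{sec:contraction} adapts the proof of Harris' ergodic theorem
by Hairer and Mattingly \cite{HM}; for versions of that theorem for
Feynman--Kac semigroups see \cite{FRS,BCGM}. Estimating survival
probabilities by the FKG inequality and the stopped martingale is an idea
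found in \cite{DSW,OV1}, and the cutting and chaining of bridges in the
appendix are standard. The argument of Section~\ref{sec:areaup} and the
balance between speed and potential energy in Section~\ref{sec:tails}
come from \cite{HV}. None of the results of these papers is used.

\subsection{Main results}

Let $H=H(\lambda)$ be the solution of
\begin{equation}\label{eq:H}
\lambda H^2V(2H)=1,
\end{equation}
so that $H\to\infty$ as $\lambda\to0$. The letters $c$, $C$,
$\delta_0$, $\lambda_0$, $T_0$ denote positive constants that depend
only on $p$ and $V$, unless stated otherwise; $c$ and $C$ may change from
line to line. The four theorems below correspond to Theorems 1.1, 1.2,
1.4 and 1.5 of \cite{HV}. All references to that paper are to its arXiv
version. Two of the assertions made there are false in part of their
stated range; Remarks~\ref{rem:area} and~\ref{rem:tail} explain this.

We begin with the area under the path.

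\begin{theorem}\label{thm:area}
For all $\lambda\le\lambda_0$, $0<\delta\le\delta_0$ and $N\ge H^2$,
\begin{align}
\PN\Bigl(\sum_{i=1}^NX_i\ge\delta^{-1}HN\Bigr)
&\le C\exp\bigl\{-c\,\delta^{-1}NH^{-2}\bigr\},\label{eq:areaup}\\
\PN\Bigl(\sum_{i=1}^NX_i\le\delta HN\Bigr)
&\le C\exp\bigl\{-c\,N(\delta H+1)^{-2}\bigr\}.\label{eq:arealow}
\end{align}
\end{theorem}

\begin{remark}\label{rem:area}
For $\delta H\ge1$, \eqref{eq:arealow} is the bound
$C\exp\{-c\,\delta^{-2}NH^{-2}\}$ of \cite{HV}. That bound is stated
there for all $\delta\le\delta_0$, but it cannot hold as $\delta\to0$
with $\lambda$ fixed: if $p(0)>0$, the path $X\equiv0$ has probability at
least $p(0)^N$. The same example shows that the exponent in
\eqref{eq:arealow} has the right order when $\delta H<1$.
\end{remark}

The second result concerns the height at one point. For $0<i<N$ and
$T\ge2$ put
\begin{equation}\label{eq:Phi}
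d=\frac{\min(i,N-i)}{H^2},\qquad v=\frac{V(TH)}{V(2H)},\qquad
\Phi=T\sqrt v+\frac{T^2}d.
\end{equation}

\begin{theorem}\label{thm:tail}
Fix $a\in(0,1]$; the constants may now depend on $a$. If $T\ge T_0$,
$\lambda\le\lambda_0(T)$ and $d\ge a$, then
\begin{equation}\label{eq:tail}
e^{-C\Phi}\le\PN(X_i>TH)\le Ce^{-c\Phi}.
\end{equation}
The threshold $\lambda_0(T)>0$ can be chosen uniformly for bounded $T$.
Moreover, $\PN(X_i=x)\le C/H$ for all $x$, if $d\ge a$ and
$\lambda\le\lambda_0$.
\end{theorem}

\begin{remark}\label{rem:tail}
Take $i=\lfloor N/2\rfloor$ and $N\ge3H^2$. Convexity gives $v\ge T/2$,
so \eqref{eq:tail} contains the upper bound $Ce^{-cT^{3/2}}$ of
\cite{HV}, for every $V$. It also shows that the matching lower bound
holds exactly when $\Phi=O(T^{3/2})$, that is, when $v=O(T)$ and $N$ is
at least of order $\sqrt T H^2$. This includes the linear potential. In
\cite{HV} the lower bound is asserted for every $V$ and all $N\ge KH^2$,
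with $K$ independent of $T$. By \eqref{eq:tail} it fails for
$V(x)=x^2$, and also for $N=\lceil KH^2\rceil$: in both cases $\Phi$ is
at least of order $T^2$. The quantity $T\sqrt v$ appears in an upper
bound on eigenfunctions in \cite{ISV}.
\end{remark}

The remaining two results describe the loss of memory along the path.
Their counterparts in \cite{HV} have the larger prefactors $H^{5/2}$ and
$H^2$ respectively.

\begin{theorem}\label{thm:cov}
For all $\lambda\le\lambda_0$, all $N$ and all $0<i,j<N$, we have
$\EN X_i^2\le CH^2$ and
\[
|\Cov(X_i,X_j)|\le CH^2\exp\bigl\{-c\,|i-j|H^{-2}\bigr\}.
\]
\end{theorem}

\begin{theorem}\label{thm:relax}
Let $\lambda\le\lambda_0$. As $N\to\infty$, the finite-dimensional
distributions of $\PN$ converge to those of a Markov chain on $\Z_+$
started at $0$. This chain has a unique stationary distribution
$\pi_\lambda$, and its law $\mu_n^\lambda$ at time $n$ satisfies
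\[
\|\mu_n^\lambda-\pi_\lambda\|_{\mathsf{TV}}
\le C\exp\bigl\{-c\,nH^{-2}\bigr\},\qquad n\ge0.
\]
\end{theorem}

Write $\bP_x$ for the law of the free walk $S$ with steps $p$, started at
$x$, and $\Omega_n=\max_{0\le k\le n}S_k-\min_{0\le k\le n}S_k$ for its
oscillation. Besides elementary martingale theory, including Doob's
$L^2$ inequality, the proofs use only the following classical facts.
\begin{itemize}
\item \emph{Local limit theorem} \cite{GK}. If $g$ is the centred
Gaussian density of variance $\sigma^2$, then
$\sup_z|\sqrt n\,\bP_0(S_n=z)-g(z/\sqrt n)|\to0$. In particular,
\begin{equation}\label{eq:llt}
\bP_0(S_n=z)\le C/\sqrt{n+1}\qquad(n\ge0,\ z\in\Z).
\end{equation}
\item \emph{Donsker's theorem} \cite{B}, in the form that
$\max_{k\le n}|S_k|/\sqrt n$ converges in law to the corresponding
Brownian maximum. Since the limit law is continuous,
\begin{equation}\label{eq:donsker}
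\bP_0(\Omega_n>u)\le2e^{-u^2/(8\sigma^2n)}+o(1)
\quad\text{as $n\to\infty$, uniformly in $u>0$.}
\end{equation}
\item \emph{FKG inequality} \cite{EPW}. Two square-integrable
non-decreasing functions of finitely many independent real random
variables have non-negative covariance.
\item \emph{Krein--Rutman theorem} \cite{KR}. A compact operator on
$\ell^\infty$ that preserves non-negativity and has spectral radius
$\rho>0$ has a non-negative eigenvector with eigenvalue $\rho$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:area}}

\subsection{Two-sided bounds on partition functions}

Let $\tau=\min\{k:S_k<0\}$ and
\[
s_n(x)=\bP_x(\tau>n),\qquad M_n=\max_{0\le k\le n}S_k,\qquad
O_n=1+\Omega_n^2/n.
\]
A star refers to the reversed walk, whose steps have law $p(-\,\cdot)$.
It satisfies the same assumptions. The next lemma collects what we need
about the free walk; it is proved in Appendix~\ref{sec:free}.

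\begin{lemma}\label{lem:free}
Let $n\ge1$ and $x,y\in\Z_+$.

\smallskip\noindent
{\rm(a)} For $0\le k\le n$ we have
$(x+\sqrt{k+1})\,s_k(x)\le C(x+\sqrt{n+1})\,s_n(x)$. In particular,
\begin{equation}\label{eq:doubling}
s_k(x)\le C\sqrt{\frac{n+1}{k+1}}\,s_n(x),\qquad
s_n(x)\ge\frac{c\,(x+1)}{x+\sqrt{n+1}}.
\end{equation}

\noindent
{\rm(b)} $\bE_x[O_n;\tau>n]\le Cs_n(x)$ and
$\bE_x[O_n;\tau>n,S_n=y]\le Cs_n(x)s_n^*(y)/\sqrt n$.

\smallskip\noindent
{\rm(c)} Let $h>0$ and $\kappa=1+(x-y)^2/n+n/h^2$. If $n\ge C\kappa$,
then
\[
\bP_x\bigl(S_n=y,\ x\wedge y-h\le S_k\le x\vee y+h
\text{ for all }k\le n\bigr)\ge e^{-C\kappa}/\sqrt n.
\]

\noindent
{\rm(d)} For every $R\ge1$ there are $R'$, $c_R>0$ and $n_R$ such that,
for $n\ge n_R$ and $x,y\le R\sqrt n$,
\[
\bP_x\bigl(S_n=y,\ \tau>n,\ M_n\le R'\sqrt n\bigr)
\ge c_R\,s_n(x)s^*_n(y)/\sqrt n.
\]
\end{lemma}

From now on $\lambda$ is small. We fix $a\in(0,1]$, taking $a=1$ except
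in Theorem~\ref{thm:tail}, and set
\[
L=\lfloor aH^2/2\rfloor,\quad s=s_L,\quad s^*=s_L^*,\quad
\zeta=s(0)s^*(0)/H,\quad B_R=\Z\cap[0,RH].
\]
Both $s$ and $s^*$ are positive, and by \eqref{eq:doubling} they are at
least $c$ on $[H/2,\infty)$. Put $W=\lambda V$. Convexity,
\eqref{eq:growth} and \eqref{eq:H} give
\begin{equation}\label{eq:W}
H^2W(x)\ge\frac x{2H}-1,\qquad H^2W(RH)\le C_R.
\end{equation}
The transfer operator on $\Z_+$ is the kernel
\[
K(x,y)=e^{-W(x)/2}\,p(y-x)\,e^{-W(y)/2}.
\]
Thus $Z_{N,\lambda}=K^N(0,0)$, and $K^n(x,y)=\bE_x[w_n;S_n=y]$, where
$w_n=0$ if $\tau\le n$, and otherwise
\[
w_n=\exp\Bigl\{-\frac12\sum_{k=1}^n\bigl(W(S_{k-1})+W(S_k)\bigr)\Bigr\}.
\]
Let $D$ be the operator of multiplication by $x/H$. We call a
non-negative kernel $G$ \emph{tame} if, with $C$ independent of
$\lambda$,
\[
G1(x)\le Cs(x)\quad\text{and}\quad G(x,y)\le Cs(x)s^*(y)/H
\qquad\text{for all }x,y\in\Z_+.
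\]
A product of two tame kernels is tame, because $s\le1$.

\begin{lemma}\label{lem:main}
The operator $K$ has an eigenvalue $\rho\in[e^{-C/H^2},1]$ with an
eigenfunction $\varphi:\Z_+\to(0,1]$. Put $U=K/\rho$. Uniformly in
$n\ge L$:

\smallskip\noindent
{\rm(i)} the kernels $U^iD^qU^{n-i}$, for $0\le i\le n$ and
$q\in\{0,1,2\}$, are tame;

\smallskip\noindent
{\rm(ii)} $U^n(x,y)\ge c\,s(x)s^*(y)/H$ for $x,y\in B_2$.

\smallskip\noindent
In particular, $c\zeta\le U^n(0,0)\le C\zeta$.
\end{lemma}

\begin{proof}
\emph{One block.} Let $L\le n\le2L$. On $\{\tau>n\}$ let $u\ge0$ be the
minimum of the path. Then $M_n=u+\Omega_n$, and $w_n\le Ce^{-cu/H}$ by
\eqref{eq:W}. As $n\le H^2$, it follows that
\[
(1+M_n/H)^2\,w_n\le C\,O_n\one_{\{\tau>n\}}.
\]
By Lemma~\ref{lem:free}(b), the kernels $K^iD^qK^{n-i}$ are therefore
tame. Since $M_n\ge S_0$, we also get
\begin{equation}\label{eq:decay}
K^L1(x)\le C(1+x/H)^{-2}s(x).
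\end{equation}
In the other direction, $w_n\ge c_R$ on $\{\tau>n,\,M_n\le RH\}$, so
Lemma~\ref{lem:free}(d) and \eqref{eq:doubling} give
\begin{equation}\label{eq:minor}
K^n(x,y)\ge c_R\,s(x)s^*(y)/H\qquad(x,y\in B_R,\ L\le n\le2L).
\end{equation}
This holds for $\lambda$ small depending on $R$. We shall use it for
finitely many values of $R$, all chosen independently of $\lambda$.

\smallskip
\emph{The eigenfunction.} Since $K1(x)\le e^{-W(x)/2}\to0$, the operator
$K$ on $\ell^\infty(\Z_+)$ is a norm limit of operators of finite rank,
hence compact. Let $\rho\le1$ be its spectral radius. By
\eqref{eq:minor}, $f=s\one_{B_1}$ satisfies $K^Lf\ge cf$, whence
$\rho^L\ge c$. The Krein--Rutman theorem provides $\varphi\ge0$ with
$K\varphi=\rho\varphi$ and $\sup\varphi=1$. Put $Q=U^L$. This kernel is
tame, and \eqref{eq:decay} gives
\begin{equation}\label{eq:phiup}
\varphi(x)=Q\varphi(x)\le Q1(x)\le C(1+x/H)^{-2}s(x).
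\end{equation}
Splitting the sum $Q\varphi$ at height $RH$, we find
\[
1=\sup Q\varphi\le C\,\Gamma_R+CR^{-2},\qquad\text{where}\quad
\Gamma_R=\frac1H\sum_{y\in B_R}s^*(y)\varphi(y).
\]
Fix $R_0\ge2$ so large that $\Gamma_R\ge c$ for $R\ge R_0$, and
$Q1\le1/2$ outside $B_{R_0}$. By \eqref{eq:minor},
\begin{equation}\label{eq:philow}
\varphi=Q\varphi\ge c\,s\quad\text{on }B_{R_0}.
\end{equation}
From any point of $\Z_+$ one can reach $B_{R_0}$, without leaving
$\Z_+$, by repeating a fixed negative step; so $\varphi>0$ everywhere.
Finally, \eqref{eq:phiup} and \eqref{eq:philow} show that, for some
constant $C_0$,
\begin{equation}\label{eq:drift}
Q1\le\tfrac12+C_0\varphi.
\end{equation}

\smallskip
\emph{Proof of {\rm(i)}.} Iterating \eqref{eq:drift} gives
$Q^k1\le2^{-k}+2C_0\varphi$. Also $U^r1\le\rho^{-L}\le C$ for $r<L$.
Hence
\begin{equation}\label{eq:bounded}
U^n1\le C\qquad\text{for all }n\ge0.
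\end{equation}
For $n\ge L$ this yields $U^n1\le CQ1\le Cs$. For $n\ge2L$ we deduce
\[
U^n(x,y)\le U^{n-L}1(x)\,\sup_zQ(z,y)\le Cs(x)s^*(y)/H.
\]
So $U^n$ is tame for all $n\ge L$. Now cut $[0,n]$ into blocks with
lengths in $[L,2L]$ and single out a block containing $i$. This writes
$U^iD^qU^{n-i}$ as a product of at most three tame kernels.

\smallskip
\emph{Proof of {\rm(ii)}.} For $n\le2L$ this is \eqref{eq:minor}.
Otherwise let $k=n-L\ge L$. For $x\in B_2$ and a large fixed $R$, by
\eqref{eq:phiup}, \eqref{eq:philow} and (i),
\[
U^k(\varphi\one_{B_R})(x)\ge\varphi(x)-CR^{-2}\,U^k1(x)\ge c\,s(x).
\]
By \eqref{eq:minor} and \eqref{eq:phiup},
$Q(z,y)\ge c\,\varphi(z)s^*(y)/H$ for $z,y\in B_R$. Multiply by
$U^k(x,z)$ and sum over $z\in B_R$.
\end{proof}

\subsection{The upper bound}\label{sec:areaup}

Let $N\ge H^2$. By Lemma~\ref{lem:main},
\begin{equation}\label{eq:Z}
Z_{N,\lambda}=\rho^NU^N(0,0)\ge c\,\zeta e^{-CN/H^2},
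\end{equation}
while $\bP_0(\tau>N,S_N=0)\le C\zeta$ by Lemma~\ref{lem:free}(b). If
$\sum_{i=1}^NX_i\ge\delta^{-1}HN$ and $\delta\le1/2$, then convexity gives
\[
\sum_{i=1}^NW(X_i)\ge NW(H/\delta)\ge\frac N{2\delta H^2}.
\]
The probability in \eqref{eq:areaup} is therefore at most
$C\exp\{(C-\frac1{2\delta})N/H^2\}$, and it remains to take $\delta_0$
small.\qed

\subsection{The lower bound}

Put $h=\delta H+1$ and $\ell=\lceil Ah^2\rceil$, with a constant
$A\ge1$. By Jensen's inequality and \eqref{eq:llt}, for every $x\ge0$,
\[
\bE_x\Bigl[\exp\Bigl\{-\frac1{h\ell}\sum_{k=1}^\ell S_k\Bigr\};
\tau>\ell\Bigr]
\le\frac1\ell\sum_{k=1}^\ell\bE_x\bigl[e^{-S_k/h};S_k\ge0\bigr]
\le\frac{Ch}{\sqrt\ell}\le e^{-4},
\]
once $A$ is fixed large enough. Cut $[0,N]$ into an initial piece of
$\lfloor N/4\rfloor$ steps, then $\lfloor N/(2\ell)\rfloor$ pieces of
$\ell$ steps, and a final piece, which has at least $N/4$ steps. By
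Lemma~\ref{lem:free}(a,b), the initial piece contributes at most $Cs(0)$
and the final one at most $Cs^*(0)/H$. The Markov property gives
\[
\bE_0\Bigl[\exp\Bigl\{-\frac1{h\ell}\sum_{k=1}^NS_k\Bigr\};
\tau>N,S_N=0\Bigr]\le C\zeta e^{-2N/\ell}.
\]
When $\sum_kS_k\le hN$, the exponential on the left is at least
$e^{-N/\ell}$. Using $w_N\le1$ and \eqref{eq:Z}, we obtain
\[
\PN\Bigl(\sum_{i=1}^NX_i\le hN\Bigr)
\le C\exp\bigl\{CN/H^2-N/\ell\bigr\}.
\]
For $\delta_0$ and $\lambda_0$ small, $\ell/H^2$ is so small that the
exponent is at most $-N/(2\ell)$. This proves \eqref{eq:arealow}.\qed

\section{Proof of Theorem~\ref{thm:tail}}\label{sec:tails}

Since $d\ge a$, both $i$ and $N-i$ are at least $2L$. We start from
\begin{equation}\label{eq:marginal}
\PN(X_i=z)=\frac{U^i(0,z)\,U^{N-i}(z,0)}{U^N(0,0)}.
\end{equation}
By Lemma~\ref{lem:main} this is at most $C/H$, which is the last
assertion of the theorem.

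For the tails, the relevant time is $n=\lceil tH^2\rceil$, where
$t=T/\sqrt v$. By convexity and \eqref{eq:growth}, we have
$T/2\le v\le C_T$ and
\[
cv\le H^2W(TH/2)\le H^2W(2TH)\le Cv,
\]
with $c$ and $C$ independent of $T$. Note also that
\begin{equation}\label{eq:t}
tv=T^2/t=T\sqrt v\le\Phi,\qquad t\le2\Phi/T,\qquad1\le\Phi\le C_T.
\end{equation}
Moreover, $t\ge c_T>0$. For $\lambda\le\lambda_0(T)$ we may thus assume
that $n\le2tH^2$, and that the error in \eqref{eq:donsker}, at times $n$
and $i$, is less than $e^{-\Phi}$. These conditions, and the one on
$\lambda$ in Section~\ref{sec:taillow}, are uniform for bounded $T$.

\subsection{The upper bound}

By time reversal we may assume $i\le N-i$, so that $i=dH^2$. Let $\chi$
be the indicator function of $(TH,\infty)$. By \eqref{eq:marginal} and
Lemma~\ref{lem:main},
\[
\PN(X_i>TH)\le C\,U^i\chi(0)/s(0).
\]
We shall prove that
\begin{equation}\label{eq:goal}
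U^i\chi(0)\le C\,s(0)\,e^{Ct-c\Phi}.
\end{equation}
Since $t\le2\Phi/T$, this suffices when $T_0$ is large.

Suppose first that $i\ge2n$. Then $d\ge2t$, so $\Phi\le2tv$. A path of
$n$ steps that ends above $TH$ either stays above $TH/2$, or has
oscillation greater than $TH/2$. By \eqref{eq:donsker} and \eqref{eq:t},
\[
\sup_xK^n\chi(x)\le e^{-nW(TH/2)}+\bP_0(\Omega_n>TH/2)\le Ce^{-c\Phi}.
\]
As $i-n\ge L$, we have $U^{i-n}1(0)\le Cs(0)$. Together with
$\rho^{-n}\le e^{Ct}$ this gives \eqref{eq:goal}.

Suppose next that $i<2n$. Then $d\le4t$, so $\Phi\le5T^2/d$. By
\eqref{eq:donsker},
\[
\bP_0(\Omega_i>TH/2)\le3\varepsilon,\qquad
\text{where }\varepsilon=e^{-c\Phi}.
\]
Let $k=\lfloor\varepsilon L\rfloor$. A path that ends above $TH$ is
either above $H$ at time $k$, or rises by more than $TH/2$ afterwards.
Chebyshev's inequality, Lemma~\ref{lem:free}(b) and \eqref{eq:doubling}
give
\[
K^i\chi(0)\le\bP_0(\tau>k,S_k>H)+3\varepsilon s_k(0)
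\le C\Bigl(\frac k{H^2}+\varepsilon\Bigr)s_k(0)
\le C\sqrt\varepsilon\,s(0).
\]
Since $\rho^{-i}\le e^{Ct}$, we again obtain \eqref{eq:goal}.\qed

\subsection{The lower bound}\label{sec:taillow}

Let $m=\min(n,\lfloor dH^2/2\rfloor)$, and consider integers
$x\in[H,2H]$ and $z\in(TH,(T+1)H]$. We apply Lemma~\ref{lem:free}(c) to
$m$ steps from $x$ to $z$, or from $z$ to $x$, with $h=H$. Here
\[
\kappa\le1+T^2/t+3T^2/d+2t\le C\Phi,
\]
so $m\ge C\kappa$ for $\lambda\le\lambda_0(T)$. The paths in question stay
in $[0,2TH]$, where $w_m\ge e^{-Ctv}\ge e^{-C\Phi}$. Since
$m\le2\Phi H^2$ and $U\ge K$, we get
\[
U^m(x,z)\ge e^{-C\Phi}/H,\qquad U^m(z,x)\ge e^{-C\Phi}/H.
\]
Both $i-m$ and $N-i-m$ are at least $L$, so Lemma~\ref{lem:main}(ii)
gives $U^{i-m}(0,x)\ge c\,s(0)/H$ and $U^{N-i-m}(x,0)\ge c\,s^*(0)/H$.
Summing over $x$, we find
\[
U^i(0,z)\ge e^{-C\Phi}s(0)/H,\qquad
U^{N-i}(z,0)\ge e^{-C\Phi}s^*(0)/H.
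\]
Insert these bounds and $U^N(0,0)\le C\zeta$ into \eqref{eq:marginal},
and sum over $z$.\qed

\section{Loss of memory}

\subsection{Contraction}\label{sec:contraction}

For a finite signed measure $m$ on $\Z_+$ we write
$m(f)=\sum_xm(x)f(x)$ and $\|m\|=|m|(1)$.

\begin{lemma}\label{lem:gap}
There is a measure $\nu\ge0$ with $\nu U=\nu$, $\nu(\varphi)=1$ and
$\|\nu\|\le C$, such that for every $m$ and every $n\ge0$,
\begin{equation}\label{eq:gap}
\|mU^n-m(\varphi)\nu\|\le Ce^{-cn/H^2}\|m\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(16C_0)$, with $C_0$ from \eqref{eq:drift}. By
\eqref{eq:phiup} we can fix $R\ge R_0$ such that
$\varphi\le\varepsilon$ outside $B=B_R$. The measure
$\eta=s^*\one_B/(H\Gamma_R)$ has $\eta(\varphi)=1$. By \eqref{eq:minor},
\eqref{eq:phiup} and $\Gamma_R\ge c$, there is $\alpha\in(0,1)$,
independent of $\lambda$, such that
\[
Q(x,\cdot)\ge\alpha\,\varphi(x)\,\eta\qquad(x\in B).
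\]

Assume first that $m(\varphi)=0$. The positive and negative parts $m_\pm$
of $m$ then satisfy $m_\pm(\varphi)=\frac12|m|(\varphi)$. Hence both
$m_+Q$ and $m_-Q$ are bounded below by
\[
\alpha\bigl(\tfrac12|m|(\varphi)-\varepsilon\|m\|\bigr)\eta,
\]
and this common part cancels in $mQ$. Using $Q\varphi=\varphi$ for the
first line and \eqref{eq:drift} for the second, we get
\begin{align*}
|mQ|(\varphi)&\le(1-\alpha)\,|m|(\varphi)+2\alpha\varepsilon\,\|m\|,\\
\|mQ\|&\le C_0\,|m|(\varphi)+\tfrac12\|m\|.
\end{align*}
With $\beta=\alpha/(2C_0)$, it follows that
\[
|mQ|(\varphi)+\beta\|mQ\|
\le(1-\alpha/2)\,|m|(\varphi)+\tfrac34\beta\|m\|.
\]
So $Q$ contracts the norm $|m|(\varphi)+\beta\|m\|$ by a fixed factor.
This norm lies between $\beta\|m\|$ and $(1+\beta)\|m\|$. Since
$(mQ)(\varphi)=0$, we may iterate, using \eqref{eq:bounded} for the last
incomplete block. The result is
\begin{equation}\label{eq:gapzero}
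\|mU^n\|\le Ce^{-cn/H^2}\|m\|\qquad\text{whenever }m(\varphi)=0.
\end{equation}

Applied to $m=\eta U-\eta$, this shows that $\eta U^n$ converges in norm
to some $\nu\ge0$. Clearly $\nu U=\nu$ and $\nu(\varphi)=1$, and
integrating \eqref{eq:drift} against $\nu$ gives $\|\nu\|\le2C_0$. For
general $m$, apply \eqref{eq:gapzero} to $m-m(\varphi)\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:relax}}

By \eqref{eq:gap}, $U^n(x,0)\to\varphi(x)\nu(0)$ as $n\to\infty$, and
$\nu(0)>0$ by Lemma~\ref{lem:main}(ii). Hence, with $x_0=0$,
\[
\PN(X_1=x_1,\dots,X_n=x_n)
=\frac{U^{N-n}(x_n,0)}{U^N(0,0)}\prod_{k=1}^nU(x_{k-1},x_k)
\]
converges to the corresponding probability for the Markov chain with
transition kernel $U(x,y)\varphi(y)/\varphi(x)$. The probability measure
$\pi_\lambda=\varphi\nu$ is stationary for this chain. It is the only
one, because by \eqref{eq:gap} the chain converges to it from every
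starting point.

Let $m=Q(0,\cdot)/\varphi(0)$. Then $m(\varphi)=1$, and $\|m\|\le C$ by
\eqref{eq:phiup} and \eqref{eq:philow}. For $n\ge L$ we have
$\mu_n^\lambda=\varphi\cdot(mU^{n-L})$. As $\varphi\le1$,
\[
\|\mu_n^\lambda-\pi_\lambda\|\le\|mU^{n-L}-\nu\|\le Ce^{-cn/H^2}.
\]
For $n<L$ the bound is trivial.\qed

\subsection{Proof of Theorem~\ref{thm:cov}}

We first bound the second moments. For $N\ge L$, Lemma~\ref{lem:main}
gives
\[
\EN X_i^2=H^2\,\frac{U^iD^2U^{N-i}(0,0)}{U^N(0,0)}\le CH^2.
\]
Let $n_1$ be the threshold in Lemma~\ref{lem:free}(d) for $R=1$. If
$n_1\le N<L$, that lemma and \eqref{eq:W} give
$Z_{N,\lambda}\ge c\,s_N(0)s_N^*(0)/\sqrt N$. Since $S_i^2\le NO_N$ under
$\bP_0$, Lemma~\ref{lem:free}(b) then yields $\EN X_i^2\le CN\le CH^2$.
For each of the finitely many $N<n_1$, the normalization
$Z_{N,\lambda}$ increases as $\lambda$ decreases, so
$\EN X_i^2\le\sigma^2N/Z_{N,\lambda}\le C$.

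By the Cauchy--Schwarz inequality, this settles the covariance bound
when $|i-j|<2L$. Let $j-i\ge2L$, and put $l=\max(i,L)$ and
$r=\min(j,N-L)$, so that $r-l\ge j-i-2L\ge0$. For $q,q'\in\{0,1\}$ define
\[
m_q=U^iD^qU^{l-i}(0,\cdot),\qquad
f_{q'}=U^{j-r}D^{q'}U^{N-j}(\cdot,0),
\]
and $A_{qq'}=(m_qU^{r-l})(f_{q'})$. Then
\begin{equation}\label{eq:det}
\Cov(X_i,X_j)=H^2\,\frac{A_{11}A_{00}-A_{10}A_{01}}{A_{00}^2}.
\end{equation}
By Lemma~\ref{lem:main}, $\|m_q\|\le Cs(0)$,
$\sup f_{q'}\le Cs^*(0)/H$, and $A_{00}=U^N(0,0)\ge c\zeta$. Hence
\eqref{eq:gap} gives
\[
A_{qq'}=m_q(\varphi)\,\nu(f_{q'})+O\bigl(\zeta e^{-c(j-i)/H^2}\bigr).
\]
The leading terms are $O(\zeta)$ and form a matrix of rank at most one,
so they cancel in the numerator of \eqref{eq:det}. What remains is
$O(\zeta^2e^{-c(j-i)/H^2})$.\qed

\appendix
\section{Estimates for the free walk}\label{sec:free}

We prove the four parts of Lemma~\ref{lem:free} in turn.

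\begin{proof}[Proof of {\rm(a)}]
Fix $x$, write $s_k=s_k(x)$, and let
\[
e_k=\bE_x[S_k+1;\tau>k]=\bE_x(S_{k\wedge\tau}+1)^+.
\]
This sequence is non-decreasing, since $S_{k\wedge\tau}$ is a martingale.
We have $\bE_x(S_k+1)^+\ge x+1$ by Jensen's inequality, and
$\bE_0S_k^+\ge c\sqrt k$ by the central limit theorem. Both
$\one_{\{\tau>k\}}$ and $(S_k+1)^+$ are non-decreasing functions of the
steps, so the FKG inequality gives
\begin{equation}\label{eq:fkg}
c\,(x+\sqrt{k+1})\,s_k\le e_k\le e_n\qquad(0\le k\le n).
\end{equation}
Consequently
\begin{equation}\label{eq:wald}
\bE_x(S_{n\wedge\tau}-x)^2=\sigma^2\sum_{k<n}s_k\le C\sqrt n\,e_n.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
e_n\le(x+1)s_n+\bigl(C\sqrt n\,e_ns_n\bigr)^{1/2}
\le(x+1+C\sqrt n)\,s_n+e_n/2.
\]
Thus $e_n\le C(x+\sqrt{n+1})s_n$, and \eqref{eq:fkg} completes the proof.
The second bound in \eqref{eq:doubling} is the case $k=0$.
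\end{proof}

\begin{proof}[Proof of {\rm(b)}]
On $\{\tau>n\}$ we have
$\Omega_n\le2\max_{k\le n}|S_{k\wedge\tau}-x|$. Doob's inequality, the
identity in \eqref{eq:wald} and \eqref{eq:doubling} give
\begin{equation}\label{eq:osc}
\bE_x[\Omega_n^2;\tau>n]\le16\sigma^2\sum_{k<n}s_k(x)\le Cn\,s_n(x),
\end{equation}
which is the first claim. Next, for all $m\ge0$ and $z\in\Z_+$,
\begin{equation}\label{eq:halfbridge}
\bP_z(\tau>m,S_m=y)\le C\,s_m^*(y)/\sqrt{m+1}.
\end{equation}
Indeed, the reversed walk starts at $y$, must survive for
$\lfloor m/2\rfloor$ steps, and must then reach $z$ in the remaining
steps; now use \eqref{eq:llt} and \eqref{eq:doubling}.

Cut $[0,n]$ at $\lfloor n/2\rfloor$, and let $\Omega'$ and $\Omega''$ be
the oscillations of the two halves. Then
$O_n\le2(1+\Omega'^2/n)+2(1+\Omega''^2/n)$. For the first term, apply
\eqref{eq:osc} to the first half and \eqref{eq:halfbridge} to the second.
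By \eqref{eq:doubling} the result is at most $Cs_n(x)s_n^*(y)/\sqrt n$.
The second term is handled in the same way after reversing time.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Let $m$ be large, $\ell\in\{m,m+1\}$ and $|z-z'|\le4\sqrt m$. The local
limit theorem gives $\bP_z(S_\ell=z')\ge2c/\sqrt m$. If in addition
$\Omega_\ell>A\sqrt m$, then one half of the path has oscillation greater
than $A\sqrt m/2$, and the other half makes a prescribed displacement. By
Doob's inequality and \eqref{eq:llt}, this has probability at most
$CA^{-2}/\sqrt m$. We can therefore fix $A$ such that
\begin{equation}\label{eq:link}
\bP_z\bigl(S_\ell=z',\ \Omega_\ell\le A\sqrt m\bigr)\ge c/\sqrt m.
\end{equation}

Take $k=\lceil(A+1)^2\kappa\rceil$ and $m=\lfloor n/k\rfloor$, which is
large when $n\ge C\kappa$. Cut $[0,n]$ into $k$ intervals of length $m$
or $m+1$. At the $j$-th cut, $0<j<k$, require the walk to be within
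$\sqrt m$ of $x+j(y-x)/k$. There are at least $\sqrt m$ choices at each
cut. Since $|y-x|/k\le\sqrt{n/k}\le2\sqrt m$, consecutive positions
differ by at most $4\sqrt m$, so \eqref{eq:link} applies to every
interval. The resulting paths stay within $(A+1)\sqrt m\le h$ of
$[x\wedge y,x\vee y]$, and their total probability is at least
\[
(\sqrt m)^{k-1}(c/\sqrt m)^k\ge e^{-C\kappa}/\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(d)}]
Let $n$ be large and $m=\lfloor n/3\rfloor$. The FKG inequality with the
central limit theorem, and Chebyshev's inequality with \eqref{eq:osc},
give respectively
\[
\bP_x(\tau>m,S_m\ge\sqrt n)\ge c\,s_m(x),\qquad
\bP_x(\tau>m,\Omega_m>A\sqrt n)\le CA^{-2}s_m(x).
\]
Fix $A$ large and recall that $s_m\ge s_n$. With probability at least
$c\,s_n(x)$, the first $m$ steps then stay in $[0,(R+A)\sqrt n]$ and end
at a height at least $\sqrt n$. The same holds for $m$ steps of the
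reversed walk from $y$, with probability at least $c\,s_n^*(y)$. Join the
two endpoints in $n-2m$ steps by means of (c), with $h=\sqrt n$ and
$\kappa\le C_R$. This gives (d) with $R'=R+A+1$.
\end{proof}

\end{document}
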